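\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,fullpage}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\eps{\varepsilon}
\def\tn{\widetilde\nabla}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}

\begin{document}
\title{\bf{The speed of fronts in periodic flows for a class of degenerate reactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal speed of pulsating fronts in an arbitrary periodic incompressible flow in $n$ dimensions, up to a factor that does not depend on the flow. The reactions are positive and degenerate at zero, like the Arrhenius law or $u^m(1-u)$ with $m>1$, so the speed is not given by linearization. It turns out to be comparable to a Marcinkiewicz norm, built from the reaction, of the winding number of a passive tracer conditioned to form a loop on the torus. For $n\ge3$ this tells exactly which reactions have comparable speeds in all flows, and it makes $m=2$ the borderline for the relation between front speed and effective diffusivity. We also find a smooth three-dimensional flow which, at large amplitudes, speeds up fronts without bound for every $m<2$ and for no $m>2$.
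\end{abstract}


\section{Introduction}\label{intro}

We prove two-sided bounds, with constants independent of the flow $q$, on the speed of fronts for
\be\label{1.1}
u_t+q(x)\cdot\nabla u=\Delta u+f(u)
\ee
on $\R^n$. A {\it flow} is a smooth, $\Z^n$-periodic, divergence-free vector field with mean zero. The reaction $f\in C^{1,\delta}([0,1])$ vanishes at $0$ and $1$, is positive in between, is non-increasing near $1$, and satisfies
\be\label{1.2}
u^{-m}f(u)\ \text{ is non-decreasing on $(0,\theta_*]$, for some $m>1$ and $\theta_*\in(0,\tfrac12)$.}
\ee
This class contains the Arrhenius law $(1-u)e^{-E/u}$, the reactions $u^\mu(1-u)$ with $\mu>1$, and all real analytic positive reactions with $f'(0)=0$. A {\it pulsating front} in the direction $e\in\mathbb S^{n-1}$ is a solution $U(x\cdot e-ct,x)$ with $U$ periodic in its second argument, $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly. Such fronts exist precisely when $c\ge c^*(q,f,e)$, for some $c^*(q,f,e)>0$ \cite{BH}.

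Let $p_t(x,y)$ be the heat kernel of $u_t+q\cdot\nabla u=\Delta u$. For $T>0$ define a random vector $\omega_T\in\Z^n$ by
\be\label{1.3}
\bbP(\omega_T=z):=\frac1{N_T}\int_{[0,1]^n}p_T(y+z,y)\,dy,
\ee
where $N_T$ is the normalizing constant. This is the winding vector of a passive tracer on $\T^n$ which is conditioned to be back at its starting point at time $T$. For a real random variable $Z$, let $Z^*$ be the non-increasing rearrangement of $Z_+$ on $(0,\infty)$, and let
\be\label{1.4}
\|Z\|_f:=\sup_{0<\theta\le\theta_*}\ \frac1\theta\int_0^{f(\theta)}Z^*(\sigma)\,d\sigma .
\ee
Only the positive part of $Z$ enters here. Our main result is the following.

\begin{theo}\label{T.1}
Let $f$ be as above. There is $T_*$, depending only on $n$ and $m$, such that for each $T\ge T_*$ there is $C$, depending only on $n$, $f$ and $T$, with
\be\label{1.5}
C^{-1}\,\|\omega_T\cdot e\|_f\ \le\ c^*(q,f,e)\ \le\ C\,\|\omega_T\cdot e\|_f
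\ee
for all flows $q$ and all directions $e$.
\end{theo}

{\it Remark.} We write $\asymp$ for such two-sided bounds. With $\zeta:=\omega_T\cdot e$, the theorem gives
\[
c^*\asymp\sup_{\rho>0}\ \rho\,\bbP(\zeta>\rho)^{1-1/\mu}\qquad\text{and}\qquad c^*\asymp\sup_{0<\nu<1/2}\ \log\frac1\nu\,\int_0^\nu\zeta^*(\sigma)\,d\sigma
\]
for $u^\mu(1-u)$ and for the Arrhenius law, respectively. The first quantity is the weak $L^{\mu/(\mu-1)}$ norm of $\zeta_+$.
\smallskip

So one probability distribution, computed from the linear equation, governs the speeds of all these reactions, and each reaction reads a different part of its tail. To state some consequences, recall the effective diffusivity $D_e(q):=1+\|\nabla\psi\|_{L^2(\T^n)}^2$, where $\psi$ is the mean-zero periodic solution of $-\Delta\psi+q\cdot\nabla\psi=q\cdot e$.

\begin{theo}\label{T.2}
Let $n\ge3$ and let $f,f_1,f_2$ be reactions as above.

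(i) The ratio $c^*(q,f_1,e)/c^*(q,f_2,e)$ is bounded over all $q$ and $e$ if and only if $f_1(u)\le f_2(Cu)$ for some $C$ and all small $u$.

(ii) The ratio $c^*(q,f,e)/\sqrt{D_e(q)}$ is bounded over all $q$ and $e$ if and only if $f(u)=O(u^2)$.

(iii) If $f(u)\ge u^\mu$ near $0$ for some $\mu<2$, then $c^*(q,f,e)+c^*(q,f,-e)\ge C^{-1}\sqrt{D_e(q)}$ for all $q$ and $e$, with $C$ depending only on $n$ and $f$.
\end{theo}

\begin{theo}\label{T.3}
There is a flow $q$ on $\R^3$ such that the following holds for reactions as above. If $f(u)\ge u^\mu$ near $0$ for some $\mu<2$, then $c^*(Aq,f,e_1)\to\infty$ as $A\to\infty$. If $f(u)=O(u^\mu)$ for some $\mu>2$, then $\sup_{A}c^*(Aq,f,e_1)<\infty$.
\end{theo}

The question of which feature of a flow sets the speed of a flame goes back to Damk\"ohler \cite{Dam}, whose answer for small-scale flows was the square root of the effective diffusivity. Our starting point is the Harnack inequality of Hamel and Zlato\v s \cite{HZ1} for $\Delta_yu+\beta(y)u_x+\gamma u=0$. That equation describes fronts in a shear flow of infinite amplitude, and it arose from their proof that $c^*(Aq,f,e_1)/A$ converges for shear flows and non-KPP reactions \cite{HZ2}. The constant in their inequality depends on $\beta$. We ask instead what can be said about all flows at once.

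When $f'(0)>0$, the speed is comparable to that for a KPP reaction, which is given by a linear eigenvalue problem \cite{BHN}. This formula underlies the results on strong flows in \cite{EK,NR,RZ,Z1}. For our reactions there are min-max formulas \cite{E}, but these range over nonlinear profiles. Lower bounds for percolating and cellular flows were obtained in \cite{CKOR,KR}. The closest earlier result is due to Zlato\v s \cite{Z2}, following \cite{RZ} in the KPP case. He proved $c^*\asymp\sqrt{D_e}$ for $n=2$ and every combustion-type reaction, confirming the predictions of \cite{ABP}, and he showed that this fails for $n\ge3$. To our knowledge, no substitute was known for our reactions in higher dimensions. Theorem \ref{T.1} provides one. Theorems \ref{T.2} and \ref{T.3} show that the indifference of the speed to the reaction is special to the plane.

The exponent $\mu/(\mu-1)$ is familiar from translation-invariant non-local equations, where it is the threshold for the existence of fronts \cite{AC,GH}. It is also known from homogenization that thin tubes can create non-local effects when $n\ge3$ (see \cite{CS}), and our examples use this idea.

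The proof of Theorem \ref{T.1} borrows from \cite{HZ1} the combination of a Feynman-Kac formula, translation invariance along the direction of propagation, and mixing in the periodic variable. The pairing of the reaction and gradient integrals in \eqref{2.8} comes from \cite{CKOR,KR}. The main new ingredient is the use of loops. A flow may carry hot fluid far ahead of the front and then take it back, and the winding of a loop does not register such a round trip. The role of the Harnack inequality is played by \eqref{2.21}, which bounds the front outside a small set of points, with an error given by the tail of $\zeta$. We do not obtain sharp constants, and we leave open the case of reactions that oscillate too much at $0$ to be comparable to one satisfying \eqref{1.2}.


\section{Proof of Theorem \ref{T.1}}\label{proof}

Constants denoted by $C$ depend only on $n,f,T$, and those denoted by $C_n$ only on $n$. Let $\zeta:=\omega_T\cdot e$ and $\tau(\theta):=\theta/f(\theta)$. By \eqref{1.2}, $f$ is increasing on $[0,\theta_*]$ and
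\be\label{2.1}
\tau(\theta')\le(\theta/\theta')^{m-1}\tau(\theta)\quad\text{for }0<\theta\le\theta'\le\theta_*,\qquad\text{so that}\qquad \tau(\theta)^{-1}\le C\theta^{m-1}.
\ee
The identity $\int_0^\nu Z^*=\min_{r\ge0}\{\nu r+\bbE(Z-r)_+\}$ shows that
\be\label{2.2}
\bbE\big(Z-\|Z\|_f\,\tau(\theta)\big)_+\le\|Z\|_f\,\theta\quad\text{for }\theta\le\theta_*,\qquad\text{and so}\qquad \bbE Z_+\le C\|Z\|_f.
\ee
It also shows that $\|Z\|_f\le C\lambda$ whenever $\bbE(Z-\lambda\tau(\theta))_+\le\lambda\theta$ for all $\theta\le\theta_*/8$.

\medskip\noindent{\it Paths and loops.}
Let $dX_t=-q(X_t)dt+\sqrt2\,dB_t$ and $\xi_t:=(X_0-X_t)\cdot e$. We write $\bbE_x$ when $X_0=x$, and $\bbE$ when $X_0$ is uniform in $[0,1]^n$. In the latter case $X_t$ is uniform on $\T^n$ and $\bbE\xi_t=0$. Let
\[
\ell_t:=\bbE|\xi_t|=2\bbE(\xi_t)_+\qquad\text{and}\qquad\ell:=\sup_{t\le1}\ell_t,\qquad\text{so that}\qquad\ell_t\le(1+t)\ell.
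\]
For $x,y\in\T^n$ define the measure $\Pi_t(x,y):=\sum_{z\in\Z^n}p_t(x,y+z)\,\delta_{(x-y-z)\cdot e}$ on $\R$, and let $\pi_t(x,y)$ be its mass. Then $\pi_t$ is the heat kernel on $\T^n$, and the law of $(X_0,X_t,\xi_t)$ is $\Pi_t(x,y)(d\xi)\,dx\,dy$. There is $t_0\ge1$, depending only on $n$, such that
\be\label{2.3}
\tfrac12\le\pi_t(x,y)\le2\qquad\text{for all }t\ge t_0.
\ee
This is standard (see \cite{CKRZ}). Indeed, $q$ does not appear in the $L^2$ energy identity, so the Nash and Poincar\'e inequalities and duality give $|\pi_t-1|\le C_ne^{-t}$ for $t\ge1$.

For $T\ge t_0$, the measure $\Gamma:=\int_{\T^n}\Pi_T(x,x)\,dx$ is $N_T$ times the law of $\zeta$, and $N_T\in[\frac12,2]$. If $T=t_1+\dots+t_j$, then the Chapman-Kolmogorov equation gives
\be\label{2.4}
\Gamma=\int_{(\T^n)^j}\Pi_{t_1}(x_1,x_2)*\Pi_{t_2}(x_2,x_3)*\dots*\Pi_{t_j}(x_j,x_1)\,dx_1\dots dx_j .
\ee
We call this cutting the loop into arcs. The displacements of the arcs add up to $\zeta$. By \eqref{2.3}, integrating out the displacement of an arc of duration at least $t_0$ leaves a factor between $\frac12$ and $2$.

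We show in Lemma \ref{L.1} below that there is $T_1$, depending only on $n$, such that
\be\label{2.5}
1+\ell\le\bbE\zeta_+\qquad\text{for }T\ge T_1.
\ee
Fix an integer $k$ with $(k-1)(m-1)\ge2$, and let $T_*:=\max\{T_1,(2k+4)t_0\}$.

\medskip\noindent{\it Fronts and their level sets.}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\eps<\theta_*/2$ let $f_\eps(u):=f(u)\chi(u/\eps)$, and let $K$ be a common Lipschitz constant of $f$ and all the $f_\eps$. We use the following results of \cite{BH}. For $g=f$ and for $g=f_\eps$ there is a classical front with reaction $g$, with the minimal (respectively unique) speed $c=c^*(q,g,e)>0$, and with $U_s<0$. Moreover, $c^*(q,f_\eps,e)\to c^*(q,f,e)$ as $\eps\to0$.

On $\Omega:=\R\times\T^n$, with $\tn:=\nabla_x+e\,\partial_s$, the profile $U(s,x)$ solves
\be\label{2.6}
\tn\cdot\tn U-q\cdot\tn U+cU_s+g(U)=0,
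\ee
and $\tn U\to0$ as $s\to\pm\infty$ by parabolic regularity. For a function $w$ on $\Omega$ we let
\[
\bar w(s):=\int_{\T^n}w(s,x)\,dx\qquad\text{and}\qquad P_tw(s,x):=\bbE_x\,w(s-\xi_t,X_t).
\]
The substitution $s=x\cdot e-s_0$ turns $\tn$ into $\nabla$. Hence $P_t$ is the semigroup of $\tn\cdot\tn-q\cdot\tn$, and the comparison principle and It\^o's formula are available on $\Omega$. If $w$ is non-increasing in $s$ with limits $b$ and $0$, then $\int_\R[w(s-\xi,y)-w(s,y)]\,ds=b\xi$ for all $\xi$ and $y$. Since $X_t$ is uniform, this gives
\be\label{2.7}
\int_\R(\overline{P_tw}-\bar w)\,ds=0\qquad\text{and}\qquad\int_\R(\overline{P_tw}-\bar w)_+\,ds\le b\,\ell_t .
\ee

Multiplying \eqref{2.6} by $e^{-U/\theta}$ and integrating, we get $\int_\Omega e^{-U/\theta}(g(U)+\theta^{-1}|\tn U|^2)\le c\theta$. Thus
\be\label{2.8}
\int_{\{U\le2\theta\}}g(U)\le8c\theta\qquad\text{and}\qquad\int_{\{U\le2\theta\}}|\tn U|^2\le8c\theta^2 .
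\ee
Define $h_\theta(x)$ by $U(h_\theta(x),x)=\theta$, and let $s_\theta$ be a median of $h_\theta$ on $\T^n$. Take $\theta\le\theta_*$, $w:=\min\{U,2\theta\}$ and $z\in[0,1]^n$. Then $w(s+z\cdot e,x+z)-w(s,x)\ge\theta$ for all $s$ between $h_\theta(x)$ and $h_{2\theta}(x+z)-z\cdot e$, provided the latter is the larger of the two. Therefore
\[
\theta^2\int_{\T^n}\big(h_{2\theta}(x+z)-z\cdot e-h_\theta(x)\big)_+dx\le|z|^2\int_\Omega|\tn w|^2\le8nc\theta^2 .
\]
Average in $z$, and then restrict $x$ to the set where $h_\theta\le s_\theta$. We obtain
\be\label{2.9}
\iint\big(h_{2\theta}(y)-h_\theta(x)\big)_+dx\,dy\le C_n(1+c)\qquad\text{and}\qquad\int_{\T^n}(h_{2\theta}-s_\theta)_+\le C_n(1+c).
\ee
It is essential that these bounds do not depend on $\theta$.

\medskip\noindent{\it The lower bound.}
Let $g=f$ and $a:=\theta_*/2$. By \eqref{2.8},
\be\label{2.10}
\int_{\T^n}(h_\theta-h_{2\theta})=|\{\theta<U<2\theta\}|\le8c\,\tau(\theta)\qquad\text{for }\theta\le a.
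\ee
The integral of $e\cdot\tn U$ over $\{a<U<2a\}$ equals $-a$. So \eqref{2.8}, \eqref{2.10} and the Cauchy-Schwarz inequality give $a^2\le64c^2a^2\tau(a)$, that is, $c\ge C^{-1}$. Translate $U$ in $s$ so that $h_a$ has mean zero. Then \eqref{2.9} and \eqref{2.10} with $\theta=a$ yield $\int|h_a|\le Cc$. Summing \eqref{2.10} over dyadic levels with the help of \eqref{2.1}, we find
\be\label{2.11}
\int_{\T^n}|h_\theta|\le Cc\,\tau(\theta)\qquad\text{and}\qquad|s_\theta|\le Cc\,\tau(\theta)\qquad\text{for }\theta\le a.
\ee

Next let $\theta\le a/4$, $\Psi(u):=\min\{u,2\theta\}$, and
\[
Q(s,x):=\Psi(U(s-ct,x))-P_t\Psi(U)(s,x).
\]
We have $U(s-ct,x)\ge P_tU(s,x)$ because $f\ge0$, so $Q\ge0$ by concavity of $\Psi$. Also $\int_\Omega Q=2\theta ct$ by \eqref{2.7}. For $s>h_{2\theta}(x)+ct$ we have $U(s-ct,x)<2\theta$, and so
\[
Q(s,x)\ge P_t(U-2\theta)_+(s,x)\ge\tfrac a2\,\bbP_x\big(s-\xi_t<h_a(X_t)\big).
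\]
Integration over these $(s,x)$ gives
\be\label{2.12}
\bbE(Y_t)_+\le Cct\theta,\qquad\text{where}\quad Y_t:=\xi_t+h_a(X_t)-h_{2\theta}(X_0)-ct.
\ee
In particular, the choice $\theta=a/4$ and \eqref{2.11} show that $\ell_{t_0}\le Cc$.

We now pass from paths to loops. Let $r:=C_1c\,\tau(\theta)$, with $C_1=C_1(n,f,T)$ so large that $r\ge\max\{2|s_\theta|,cT\}$. For $\rho\ge r$ let
\[
G:=\{x\in\T^n\,|\,h_a(x)\ge-\rho\text{ and }h_{2\theta}(x)\le\rho\}.
\]
Then $|\T^n\setminus G|\le Cc/\rho$ by \eqref{2.9} and \eqref{2.11}. Cut the loop into $k$ marked arcs of duration $t_0$, separated by arcs of duration $T/k-t_0\ge t_0$. Call a marked arc bad if its displacement exceeds $\rho$ or if one of its ends is outside $G$. For a stationary path of duration $t_0$ this has probability at most $Cc/\rho$. Integrating out the unmarked arcs, we see that the loops all of whose marked arcs are bad have mass at most $(Cc/\rho)^k$.

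If instead $\zeta>5\rho$ and some marked arc is not bad, we integrate that arc out. What remains is a path of duration $T-t_0$ with both ends in $G$ and displacement larger than $4\rho$. For such a path $Y_{T-t_0}>\rho$. Hence
\[
\bbP(\zeta>5\rho)\le4k\,\bbP(Y_{T-t_0}>\rho)+2(Cc/\rho)^k .
\]
Integrate this over $\rho\ge r$ and use \eqref{2.12}, \eqref{2.1} and the choice of $k$ to get
\[
\bbE\big(\zeta-5C_1c\,\tau(\theta)\big)_+\le Cc\theta+Cc\,\tau(\theta)^{1-k}\le Cc\theta\qquad\text{for all }\theta\le\theta_*/8.
\]
This means $\|\zeta\|_f\le Cc$, which is the first inequality in \eqref{1.5}.

\medskip\noindent{\it Closing paths into loops.}
For $\rho>0$ let $G_\rho$ be the set of those $x\in\T^n$ for which both measures $\int\Pi_{t_0}(x,y)\,dy$ and $\int\Pi_{t_0}(y,x)\,dy$ give mass at most $\frac1{40}$ to $\{|\xi|>\rho\}$. Then $|\T^n\setminus G_\rho|\le80\,\bbP(|\xi_{t_0}|>\rho)$, so
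\be\label{2.13}
|\T^n\setminus G_\rho|\le C\ell/\rho\qquad\text{and}\qquad\int_0^\infty|\T^n\setminus G_\rho|\,d\rho\le C\ell .
\ee
Let $\rho\ge40(1+T)\ell$, $x,y\in G_\rho$, and $t'\in[3t_0,T]$. Split $\Pi_{t'}(y,x)$ into arcs of durations $t_0$, $t'-2t_0$ and $t_0$. By \eqref{2.3}, the part on which the first arc has $|\xi|>\rho$ has mass at most $\frac2{40}$, and the same holds for the last arc. For the middle arc the bound is $4\ell_{t'-2t_0}/\rho\le\frac1{10}$. Therefore $\Pi_{t'}(y,x)([-3\rho,3\rho])\ge\frac14$. Using this in \eqref{2.4} with $t'=T-t$, we obtain
\be\label{2.14}
\bbP\big(\xi_t>4\rho\ \text{ and }\ X_0,X_t\in G_\rho\big)\le8\,\bbP(\zeta>\rho)\qquad\text{for }t\le T-3t_0,\ \ \rho\ge40(1+T)\ell .
\ee

\medskip\noindent{\it The upper bound.}
Let $\Lambda:=1+\ell+\|\zeta\|_f$, so that $\Lambda\le C\|\zeta\|_f$ by \eqref{2.5} and \eqref{2.2}. Let $g=f_\eps$. We will pick a small $\theta_0>0$ and then a large $C_0\ge1$, both depending only on $n,f,T$, and show that
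\be\label{2.15}
c\ge C_0\Lambda
\ee
is impossible. Letting $\eps\to0$ then gives the second inequality in \eqref{1.5}. The constants $C$ below do not depend on $\theta_0$, $C_0$ or $\eps$.

Assume \eqref{2.15}. Then $c\ge1$, so the bounds in \eqref{2.9} are at most $Cc$. Let $M:=\max\{128,2e^{Kt_0}\}$, and for $\theta\le\theta_0$ write
\[
\kappa:=M\theta\qquad\text{and}\qquad V:=\min\{U,\kappa\}.
\]
We take $\theta_0$ so small that $2\kappa\le\theta_*$, $f(2\kappa)\le\kappa$ and $Tf(4\theta)\le2\theta$ for all $\theta\le\theta_0$. Call $\theta$ {\it admissible} if there is $s_1\ge s_\theta$ such that
\be\label{2.16}
\bar V(s_1)\ge\frac\theta4\qquad\text{and}\qquad R(\theta,s_1):=\int_{s_1}^\infty\!\!\int_{\T^n}\min\big\{\kappa,\,e^KP_1(U-\kappa)_+\big\}\,dx\,ds\le\frac{c\theta}{32}.
\ee
The quantity $R$ measures how much heat the region ahead of $s_1$ receives from temperatures above $\kappa$. We will prove three claims.

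(a) The level $\theta_0$ is admissible.

(b) If $\theta$ is admissible, then $g(2M\theta)>0$ and
\be\label{2.17}
s_{\theta/32}-s_\theta\ge\frac{c\,\tau(2M\theta)}{64M}.
\ee

(c) If \eqref{2.17} holds, then $\theta/32$ is admissible.

\noindent
Together they give $g(2M\,32^{-j}\theta_0)>0$ for all $j$. This is the desired contradiction, because $g$ vanishes near $0$.

To prove (a), note that $g(u)\le Ku$ and \eqref{2.3} imply
\[
U(s,x)\le e^{Kt_0}\bbE_xU(s+ct_0-\xi_{t_0},X_{t_0})\le M\bar U(s)+e^{Kt_0}J(s,x),
\]
where $J(s,x):=\bbE_x[U(s+ct_0-\xi_{t_0},X_{t_0})-U(s,X_{t_0})]_+$. Monotonicity of $U$ gives $\int_\Omega J\le\ell_{t_0}$, as well as $\bar J(s)\le\bbP(\xi_{t_0}>ct_0)\le C\ell/c$ for each $s$. Let $\theta=\theta_0$ and define $s_1$ by $\bar U(s_1)=\theta/2$. Then $s_1\ge s_\theta$ because $\bar U(s_\theta)\ge\theta/2$, and $(U-\kappa)_+\le e^{Kt_0}J$ for $s\ge s_1$. It follows that $\bar V(s_1)\ge\theta/2-C\ell/c$. Applying \eqref{2.7} to $w=(U-\kappa)_+$, we also get $R(\theta,s_1)\le C\ell$. So \eqref{2.16} holds once $C_0$ is large enough, depending on $\theta_0$.

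To prove (b), note that $g(u)\le g(2\kappa)+K(u-2\kappa)_+$ for all $u\ge0$ (we extend $g$ by zero), and that $P_tV+t\,g(2\kappa)\le2\kappa$ for $t\le1$. Therefore
\[
P_tV+t\,g(2\kappa)+e^{Kt}P_t(U-\kappa)_+
\]
is a supersolution for $t\in[0,1]$ of the equation solved by $U(s-ct,x)$, and it equals $U$ at $t=0$. Comparing the two at $t=1$ gives
\be\label{2.18}
V(s-c,x)\le P_1V(s,x)+g(2\kappa)+\min\big\{\kappa,\,e^KP_1(U-\kappa)_+(s,x)\big\}.
\ee
Subtract $V(s,x)$, integrate over $[s_1,s_2]\times\T^n$, and use \eqref{2.7} and monotonicity of $\bar V$. We obtain for any $s_2>s_1$,
\[
c\,\big[\bar V(s_1)-\bar V(s_2-c)\big]\le\kappa\ell+g(2\kappa)(s_2-s_1)+R(\theta,s_1).
\]
If $C_0\ge32M$, then this and \eqref{2.16} yield
\be\label{2.19}
\bar V(s_2-c)\ge\frac{3\theta}{16}-\frac{g(2\kappa)(s_2-s_1)}c .
\ee
Since $\bar V(+\infty)=0$, we must have $g(2\kappa)>0$. Now choose
\[
s_2:=s_1+\frac{c\,\theta}{16f(2\kappa)}=s_1+\frac{c\,\tau(2\kappa)}{32M}.
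\]
Then $\bar V(s_2-c)\ge\theta/8$. As $V\le M\theta$, we have $h_{\theta/16}>s_2-c$ on a set of measure at least $1/(16M)$. So \eqref{2.9} gives $s_{\theta/32}\ge s_2-Cc$. This implies \eqref{2.17} if $\theta_0$ is small enough, because $\tau(2\kappa)\to\infty$ as $\theta\to0$.

To prove (c), let $\rho\ge40(1+T)\ell$ and $s:=s_\theta+5\rho$. Consider the set
\be\label{2.20}
G':=G_\rho\cap\{h_{2\theta}\le s_\theta+\rho\},\qquad\text{which satisfies}\qquad|\T^n\setminus G'|\le Cc/\rho
\ee
by \eqref{2.9}, \eqref{2.13} and \eqref{2.15}. For $t\in[1,T]$ let
\[
Z_t:=U\big(s-\xi_t+c(t-1),X_t\big)\qquad\text{and}\qquad Z'_t:=Z_t-4\theta+(t-1)f(4\theta).
\]
By It\^o's formula and \eqref{2.6}, the drift of $Z'_t$ is
\[
f(4\theta)-g(Z_t)\ge-K(Z_t-4\theta)_+\ge-K(Z'_t)_+ .
\]
So $e^{Kt}(Z'_t)_+$ is a bounded submartingale. Note also that $Z_t'\le Z_t-2\theta\le1$. We stop this process at the first of the times $t_j:=1+jt_0$, $j=1,\dots,k$, at which $X$ is in $G'$, and at $t_k$ if there is no such time. By \eqref{2.3}, the latter event has probability at most $(2|\T^n\setminus G'|)^k$. If $X_{t_j}\in G'$ and $Z'_{t_j}>0$, then $s-\xi_{t_j}<h_{2\theta}(X_{t_j})\le s_\theta+\rho$, that is, $\xi_{t_j}>4\rho$. Optional stopping thus gives
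\[
P_1(U-4\theta)_+(s,x)=\bbE_x(Z'_1)_+\le e^{KT}\bigg[\sum_{j=1}^k\bbP_x\big(\xi_{t_j}>4\rho,\ X_{t_j}\in G_\rho\big)+\Big(\frac{Cc}\rho\Big)^k\bigg].
\]
Since $t_k\le T-3t_0$, we can integrate over $x\in G_\rho$ and apply \eqref{2.14}. The result is
\be\label{2.21}
\int_{G_\rho}P_1(U-4\theta)_+(s_\theta+5\rho,x)\,dx\le C\Big[\bbP(\zeta>\rho)+(c/\rho)^k\Big].
\ee

Now let $\theta':=\theta/32$ and $r:=c\,\tau(2M\theta)/(320M)$. Then $M\theta'\ge4\theta$, and $s_{\theta'}\ge s_\theta+5r$ by \eqref{2.17}. For large $C_0$ we have $r\ge40(1+T)\ell$ and $r\ge\Lambda\tau(2M\theta)$. In the definition of $R(\theta',s_{\theta'})$ we substitute $s=s_\theta+5\rho$. We bound the integrand by $M\theta'$ for $x\notin G_\rho$, and we use \eqref{2.21} on $G_\rho$. With \eqref{2.13}, \eqref{2.2}, \eqref{2.1} and the choice of $k$, this gives
\[
R(\theta',s_{\theta'})\le C\Big[\theta\ell+\bbE(\zeta-r)_++c\,(c/r)^{k-1}\Big]\le C\big[\Lambda\theta+c\,\theta^2\big].
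\]
The right-hand side is at most $c\theta'/32$ if $\theta_0$ is small and $C_0$ is large. The other condition in \eqref{2.16} holds for $\theta'$ and $s_1=s_{\theta'}$, because $U(s_{\theta'},\cdot)\ge\theta'$ on half of $\T^n$. This proves (c), and only \eqref{2.5} remains to be shown.

\begin{lem}\label{L.1}
For every flow and every $t\ge2$ we have $1+\ell\le C_n\,t^{-1/2}\ell_t$. Moreover, \eqref{2.5} holds with $T_1$ depending only on $n$.
\end{lem}

\noindent{\bf{Proof.}}
Let $H$ be the indicator function of $\{s<0\}$ and $F(r,s,x):=P_rH(s,x)=\bbP_x(\xi_r>s)$. For $r>0$ this function is smooth, and $F-H$ and its derivatives have Gaussian decay in $s$. Let
\[
W(r):=\int_\Omega F(1-F)\qquad\text{and}\qquad\mathcal E(r):=\int_\Omega|\tn F|^2 .
\]
Then $W(0)=0$ and $W'=2\mathcal E$. So for $r\le t$ we have $W(r)\le W(t)\le\int_\Omega|F(t)-H|=\ell_t$.

Let $\Theta(u):=3u^2-2u^3$ and $h(r,x):=\int_\R(\Theta(F)-H)\,ds$. Then $\nabla h-e=\int_\R6F(1-F)\tn F\,ds$, so $\|\nabla h-e\|_{L^1(\T^n)}\le3\sqrt{\ell_t\mathcal E(r)}$. This norm is at least $1$ because $h$ is periodic. If $\bar h(r)$ is the mean of $h(r,\cdot)$, then the Poincar\'e inequality yields
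\be\label{2.22}
1+\|h(r,\cdot)-\bar h(r)\|_{L^1(\T^n)}\le C_n\sqrt{\ell_t\,\mathcal E(r)}\qquad\text{for }0<r\le t.
\ee

Next fix $b\in(0,1]$ and $r\in(0,t-1)$. Let $v:=F(r,s-\xi_b,X_b)$ and $w:=F(r+b,s,X_0)=\bbE[v\,|\,X_0]$. Then
\[
\int_\R\bbE(v-w)^2ds=W(r+b)-W(r)\qquad\text{and}\qquad\int_\R\big(\Theta(v)-\Theta(w)\big)ds=\xi_b+h(r,X_b)-h(r+b,X_0).
\]
Since $|\Theta(v)-\Theta(w)|\le6w(1-w)|v-w|+3(v-w)^2$, the Cauchy-Schwarz inequality gives
\be\label{2.23}
\bbE\big|\xi_b+h(r,X_b)-h(r+b,X_0)\big|\le6\sqrt{\ell_t\,[W(r+b)-W(r)]}.
\ee
By averaging, we can choose $r$ so that $\mathcal E(r)+\mathcal E(r+b)+W(r+b)-W(r)\le2\ell_t/(t-1)$. Then \eqref{2.22} and \eqref{2.23} show that $1+\bbE|\xi_b-d|\le C_nt^{-1/2}\ell_t$, with the constant $d:=\bar h(r+b)-\bar h(r)$. As $\bbE\xi_b=0$, we have $\ell_b\le2\bbE|\xi_b-d|$, and the first claim follows.

Finally, let $T\ge3t_0$ and cut the loop into arcs of durations $T-t_0$ and $t_0$. By \eqref{2.3},
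\[
2\bbE\zeta_+\ge\int\zeta_+\,d\Gamma\ge\tfrac12\bbE(\xi_{T-t_0})_+-2\ell_{t_0}\ge\tfrac14\ell_{T-t_0}-4t_0\ell .
\]
For $T$ large, depending only on $n$, the first claim gives $\ell_{T-t_0}\ge(16t_0+8)(1+\ell)$. This yields \eqref{2.5}.
\hfill$\Box$


\section{Proofs of Theorems \ref{T.2} and \ref{T.3}}\label{cons}

We fix $T$ large enough for the reactions involved. Cutting the loop into two halves and using \eqref{2.3}, we get for each $r\ge1$,
\be\label{3.1}
\bbE|\zeta|^r\le4\cdot2^r\,\bbE|\xi_{T/2}|^r\qquad\text{and}\qquad\bbE\zeta_-^r\le4\cdot2^r\,\bbE(\xi_{T/2})_-^r .
\ee
The process $X_t\cdot e-\psi(X_t)$ is a martingale whose increment over $[0,t]$ has variance $2tD_e$, and $\|\psi\|_{L^2}\le\frac12\sqrt{D_e}$. So $(\bbE\xi_t^2)^{1/2}$ differs from $\sqrt{2tD_e}$ by at most $\sqrt{D_e}$. Cutting the loop into arcs of durations $T-t_0$ and $t_0$, we conclude that for $T$ large, depending only on $n$,
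\be\label{3.2}
\bbE\zeta^2\asymp D_e(q).
\ee
Below, $f^{-1}$ is the inverse of $f$ on $[0,\theta_*]$. Thus $\|Z\|_f$ is the supremum of $\int_0^\nu Z^*/f^{-1}(\nu)$ over $\nu\le f(\theta_*)$.

\medskip\noindent{\bf{Proof of Theorem \ref{T.2}.}}
If $f_1(u)\le f_2(Cu)$ near $0$, then $f_2^{-1}\le Cf_1^{-1}$ near $0$. With \eqref{2.2} this gives $\|Z\|_{f_1}\le C\|Z\|_{f_2}$. If $f(u)=O(u^2)$, then $\|Z\|_f\le C(\bbE Z^2)^{1/2}$ by the Cauchy-Schwarz inequality. If $f(u)\ge u^\mu$ near $0$ with $\mu<2$, then $Z^*(\sigma)\le C\|Z\|_f\,\sigma^{1/\mu-1}$, which is square integrable on $(0,1)$. Hence $(\bbE Z^2)^{1/2}\le C(\|Z\|_f+\|-Z\|_f)$. By Theorem \ref{T.1} and \eqref{3.2}, these three facts prove the ``if'' parts of (i) and (ii), as well as (iii).

For the ``only if'' parts we use thin jets. Let $\varphi\ge0$ be a smooth bump on $\R^2$ with integral $1$, and let $\varphi_\eps$ be the periodization of $\eps^{-2}\varphi(\cdot/\eps)$. Take $e=e_1$ and $q:=L(\varphi_\eps(x_2,x_3)-1)\,e_1$ with $L\ge1$. We claim that for small $\eps$, with $\nu:=1/\log(1/\eps)$,
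\be\label{3.3}
D_e(q)\asymp\frac{L^2}\nu\qquad\text{and}\qquad c^*(q,f,e)\asymp\frac L{f^{-1}(\nu)} .
\ee
Letting $\eps\to0$ in \eqref{3.3} finishes the proof.

The first relation follows by expanding $\psi$ in a Fourier series. For the second, note that $\xi_t=L(I_t-t)-\sqrt2B^1_t$, where $I_t$ is the time integral of $\varphi_\eps$ along a Brownian motion on $\T^2$. For $t\le T$ we have $\bbE I_t=t$ and
\[
\sup_x\bbE_xI_t\le C\int_0^T\min\{\eps^{-2},1+r^{-1}\}\,dr\le C/\nu .
\]
The Markov property then gives $\bbE I_t^j\le j!\,t\,(C/\nu)^{j-1}$ for integers $j\ge1$. By \eqref{3.1} and \eqref{3.2}, for small $\eps$,
\be\label{3.4}
\bbE|\zeta|^j\le C_jL^j\nu^{1-j},\qquad\bbE\zeta_-^2\le CL^2,\qquad\bbE\zeta_+^2\ge C^{-1}L^2/\nu .
\ee
Choose $j$ with $m(1-1/j)\ge1$. H\"older's inequality, \eqref{3.4} and \eqref{1.2} yield
\[
\int_0^{f(\theta)}\zeta^*\le CL\min\Big\{1,\big(f(\theta)/\nu\big)^{1-1/j}\Big\}\le\frac{CL\,\theta}{f^{-1}(\nu)},
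\]
so $\|\zeta\|_f\le CL/f^{-1}(\nu)$. Conversely, for any $\eta>0$,
\[
\bbE\zeta_+^2\le\frac{\eta L}\nu\,\bbE|\zeta|+\bbP(\zeta>\eta L/\nu)^{1/2}\,(\bbE\zeta^4)^{1/2}.
\]
For a small constant $\eta$, this and \eqref{3.4} give $\bbP(\zeta>\eta L/\nu)\ge\nu/C$. Thus $\int_0^\nu\zeta^*\ge L/C$, and \eqref{3.3} follows from Theorem \ref{T.1}.
\hfill$\Box$

\medskip\noindent{\bf{Proof of Theorem \ref{T.3}.}}
The flow will circulate in a sequence of long and very thin closed tubes. Let $e=e_1$, and let $(\varrho,\vartheta)$ be polar coordinates of $(x_2,x_3)\in[-\frac12,\frac12]^2$. Let $b$ be smooth with $b(\vartheta+\pi)=-b(\vartheta)$, and with $b(\vartheta)=\vartheta$ on $[-1,1]$. For $j\ge4$ put
\[
L_j:=4^j,\qquad\eps_j:=\exp(-L_j^3/j),\qquad\varrho_j:=\tfrac14+2^{-j},\qquad\gamma_j:=\frac{L_j}{\log(1/\eps_j)}=\frac j{L_j^2}.
\]
Let $L_jy_j\in[-\frac12,\frac12)$ be equal to $x_1-L_jb(\vartheta)$ modulo $1$, and let $d_j:=|(y_j,\varrho-\varrho_j)|$. On $\{d_j<1/(4L_j)\}$ we have $|\nabla d_j|\le C$, and $(y_j,\varrho,\vartheta)$ are coordinates there with volume element $L_j\varrho\,dy_j\,d\varrho\,d\vartheta$. Define
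\[
q_j:=\beta_j(d_j)\,\big(\partial_\vartheta+L_jb'(\vartheta)\,\partial_{x_1}\big)\qquad\text{and}\qquad q:=\sum_{j\ge4}q_j .
\]
Here $\beta_j$ is smooth, constant near $0$, positive on $[0,\eps_j)$, zero on $[\eps_j,\infty)$, and so small that $\|q_j\|_{C^j}\le2^{-j}$. In the above coordinates $q_j$ is $\beta_j(d_j)\partial_\vartheta$, so it is divergence-free and $q_j\cdot\nabla d_j=0$. We also have $q(-x)=-q(x)$. Hence $q$ is a flow and $c^*(Aq,f,e)=c^*(Aq,f,-e)$.

For the first claim it suffices, by Theorem \ref{T.2}(iii), to show that $D_e(Aq)\to\infty$. Otherwise the functions $\psi$ converge weakly in $H^1(\T^3)$ along some sequence $A\to\infty$, and their limit $w$ solves $q\cdot\nabla w=q\cdot e$. Let $\mathcal B$ be the disc of radius $1/(4L_j)$ centered at $0\in\R^2$. For $|\sigma|<\frac12$ and $(y,y')\in\mathcal B$, let $\Phi(\sigma,y,y')\in\T^3$ be the point with
\[
x_1=L_j\sigma,\qquad\varrho=\varrho_j+y',\qquad\vartheta=\sigma-y .
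\]
The map $\Phi$ is injective, its Jacobian is $L_j\varrho$, and $|\partial_y\Phi|,|\partial_{y'}\Phi|\le1$. For $|(y,y')|<\eps_j$ the vector $q$ is a positive multiple of $\partial_\sigma\Phi$, so $\partial_\sigma(w\circ\Phi)=L_j$ there. The average $\alpha(\sigma)$ of $w\circ\Phi(\sigma,\cdot)$ over this small disc thus satisfies $\int_{-1/2}^{1/2}\alpha^2\ge L_j^2/12$. On the other hand, integration along radii gives the two-dimensional inequality
\[
\alpha(\sigma)^2\le C\log(1/\eps_j)\int_{\mathcal B}|\nabla_{y,y'}(w\circ\Phi)|^2+CL_j^2\int_{\mathcal B}(w\circ\Phi)^2 .
\]
Integrating it in $\sigma$, we find $L_j^2\le C(L_j^2/j+L_j)\|w\|_{H^1}^2$, which is false for large $j$.

For the second claim, let $r:=\mu/(\mu-1)<2$. H\"older's inequality gives $\|\zeta\|_f\le C(\bbE|\zeta|^r)^{1/r}$. So by Theorem \ref{T.1} and \eqref{3.1}, it suffices to bound $\bbE|\xi_t|^r$ for $t:=T/2$, uniformly in $A$. We use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}. The time reversal of the stationary process $X$ has the opposite drift. So for smooth $\phi$ with periodic gradient, It\^o's formula in both directions of time gives for $t'\le t$,
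\be\label{3.5}
\phi(X_{t'})-\phi(X_0)=\tfrac12\mathcal M_{t'}-\tfrac12\big(\mathcal M^*_t-\mathcal M^*_{t-t'}\big)-A\int_0^{t'}q\cdot\nabla\phi(X_\sigma)\,d\sigma .
\ee
Here $\mathcal M$ and $\mathcal M^*$ are martingales for the two filtrations, and each has total quadratic variation $2\int_0^t|\nabla\phi(X_\sigma)|^2d\sigma$.

With $\chi$ from Section \ref{proof}, let
\[
\eta_j:=\chi\Big(\frac{2\log d_j}{\log\eps_j}\Big),\qquad\tilde\eta_j:=\chi\Big(\frac{4\log d_j}{\log\eps_j}\Big),\qquad w_j:=L_j\,b(\vartheta)\,\eta_j .
\]
The supports of the $\tilde\eta_j$ are disjoint, $\tilde\eta_j=1$ on the support of $\eta_j$, and $\eta_j=1$ on the support of $q_j$. Therefore $q\cdot\nabla\tilde\eta_j=0$ and $q\cdot\nabla w_j=q_j\cdot e$. Direct computation gives
\[
\|\tilde\eta_j\|_{H^1}^2\le C\gamma_j,\qquad\|\nabla w_j\|_{L^2}^2\le CL_j^2\gamma_j,\qquad\sum_j\|w_j\|_{L^2}<\infty .
\]
By \eqref{3.5} with $\phi=\tilde\eta_j$ and Doob's inequality, $X$ visits the support of $w_j$ before time $t$ with probability at most $C\gamma_j$. H\"older's inequality now yields
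\[
\bbE\Big(\int_0^t|\nabla w_j(X_\sigma)|^2d\sigma\Big)^{r/2}\le C\gamma_j^{1-r/2}(L_j^2\gamma_j)^{r/2}=Cj\,L_j^{r-2},
\]
which is summable in $j$. Finally, apply \eqref{3.5} and the Burkholder-Davis-Gundy inequality to $\phi=x\cdot e-\sum_{j\le J}w_j$. Since $q\cdot\nabla\phi\to0$ uniformly as $J\to\infty$, we obtain $\bbE|\xi_t|^r\le C+C\sum_jjL_j^{r-2}$ for all $A$.
\hfill$\Box$


\end{document}
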